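\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=5.5ex,itemsep=2pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\BUC}{C_{b,u}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\let\epsilon\varepsilon

\title{A short proof of the persistence of noncompact\\
normally hyperbolic invariant manifolds\\ in bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

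\begin{document}
\maketitle

\section*{Preface}

This paper gives a short proof of Eldering's persistence theorem
\cite[Thm~3.1]{Eld12}. That theorem concerns a normally hyperbolic invariant
manifold (NHIM) without unstable normal directions, possibly noncompact and
immersed, in an ambient manifold of bounded geometry. It says that the NHIM
survives every $C^1$ small perturbation of the vector field and keeps the
$C^{k,\alpha}$ smoothness allowed by the spectral gap. We obtain all of its
conclusions under the same hypotheses. We also obtain closeness of the two
manifolds in $C^k$, where the original statement has $C^{k-1}$.

The persistent manifold is the limit of the forward images of the original
one. Every estimate on the derivatives of these images comes from a single
inequality in a finite-dimensional space: near a suitable linear map, the
graph transform contracts $k$-jets. By compactness it is enough to check this
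for the linear map itself, which takes one line. A change of scale makes the
inequality applicable however large the higher derivatives of the perturbation
are.

Section~\ref{sec:intro} discusses earlier proofs and states the theorem.
Section~\ref{sec:BG} constructs the charts in which we work, and
Section~\ref{sec:persist} contains the proof. Some routine estimates for flows
over a finite time are verified in the appendix.

\section{Introduction}\label{sec:intro}

\subsection{Historical overview}

The two classical tools for constructing invariant manifolds are Hadamard's
graph transform \cite{Had01} and Perron's integral equation \cite{Per29}.
Fenichel \cite{Fen71} and Hirsch, Pugh and Shub \cite{HPS77} used the first to
prove that compact NHIMs persist. Noncompact NHIMs in linear spaces were
treated by Henry \cite{Hen81} and Sakamoto \cite{Sak90} with Perron's method,
and by Bates, Lu and Zeng \cite{BLZ99,BLZ08} with the graph transform.
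Eldering \cite{Eld12,Eld13} identified bounded geometry as a sufficient
condition on a curved ambient space and proved the theorem considered here.
Chen \cite{Che19} later developed a general theory of invariant graphs in
bundles that carry connections and uniform trivializations.

In the compact case there are more geometric proofs. Berger and Bounemoura
\cite{BB13} find a Lipschitz manifold with Schauder's theorem and show with
cone fields that it is $C^1$. They reach integer orders $r$, for $C^r$ small
perturbations, by induction through Grassmann bundles. Capi\'nski and
Zgliczy\'nski \cite{CZ15} iterate graphs in phase space and confine them to
`higher order cones' around their Taylor polynomials; a $C^{k+1}$ map then has
a $C^k$ invariant manifold. These two papers are the closest to ours in spirit.
Both allow unstable normal directions, but neither covers noncompact
manifolds, H\"older classes, or persistence without loss of smoothness under
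perturbations that are small only in $C^1$.

\subsection{Comparison of methods}

The proof in \cite{Eld12} first approximates the NHIM by a smoother manifold,
embeds the normal bundle in a trivial bundle, and extends the vector field.
It then applies Perron's method on a scale of spaces of curves. Smoothness
requires formal tangent bundles of these spaces, holonomy estimates, and one
application of the fiber contraction theorem for each derivative.

We need none of these steps, and no fixed point theorem in a function space.
There are two reasons. First, the normal bundle loses a derivative, but we
never measure smoothness in it. We use local charts that flatten the NHIM,
and these lose nothing. Second, Lemma~\ref{lem:jets} treats all orders at once.
It yields the invariant cone, the bounds on higher derivatives, their modulus
of continuity, and their dependence on the vector field. We never need an
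explicit formula for a higher derivative of a transformed graph, nor do we
have to show that a candidate derivative is a true one. The only tools are
the inverse function theorem, Gronwall's inequality, the Arzel\`a--Ascoli
theorem, and the standard bounds on the metric in normal coordinates.

Several ingredients are borrowed. The use of local graphs, and of the normal
bundle to separate the branches of an immersion, goes back to
\cite[\S6]{HPS77}; a uniform tubular neighborhood theorem is proved in
\cite[\S2.3]{Eld12}, and we prove the version we need. Combining $C^0$
convergence with a priori bounds on higher derivatives is the method of
Lanford \cite{Lan73} and Henry \cite{Hen81}. MacDonald \cite{Mac26} recently
used such bounds, in a family of exponential charts, to construct locally
invariant manifolds. Rescaling to make higher derivatives small is also
standard, see \cite{Lan73,Dya18}. Our contribution is the reduction of all
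derivative estimates to the one inequality~\eqref{eq:main}, and the resulting
short proof.

\subsection{Problem statement and results}\label{sec:statement}

We take the setting from \cite{Eld12}. A complete Riemannian manifold $(Q,g)$
has \emph{bounded geometry} if its injectivity radius is positive and its
curvature tensor is bounded together with each covariant derivative.

A family of maps between open sets of Euclidean spaces is \emph{uniformly
$C^{k,\alpha}$} if the derivatives up to order $k$ have a common bound and a
common modulus of continuity. When $\alpha>0$ this modulus must be of the form
$Cs^\alpha$; when $\alpha=0$ we also say `uniformly $C^k$'. A vector field on
$Q$ is of class $\BUC^{k,\alpha}$ if its representatives in all normal charts
of a fixed small radius are uniformly $C^{k,\alpha}$. The supremum of their
$C^j$ norms is denoted by $\norm{\cdot}_j$.

Let $\iota\colon M\to Q$ be an immersion of dimension $m$ and codimension $n$,
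with normal bundle $\pi\colon N\to M$. \emph{Adapted normal coordinates} at
$p\in M$ are normal coordinates $(x,y)\in\R^m\times\R^n$ at $\iota(p)$ given by
orthonormal bases of $\T_pM$ and $N_p$.

\begin{definition}[Uniform submanifold]\label{def:submfld}
We call $M$ a \emph{complete $\BUC^{k,\alpha}$ submanifold} if there are a
radius $R_M$ and uniformly $C^{k,\alpha}$ functions
$\gamma_p\colon\{\abs{x}<R_M\}\to\R^n$, $p\in M$, such that $\iota$ maps a
neighborhood of $p$ diffeomorphically onto the graph of $\gamma_p$ in adapted
normal coordinates at $p$.\footnote{In \cite[\S2.3]{Eld12} the graph is the
image of the component of $p$ in the preimage of a ball, and completeness is
assumed separately. The two versions agree after shrinking radii. Completeness
and the bound on the slope let one lift all short radial segments of $\R^m$ to
$M$. Conversely, the part of our graph inside a small ball is connected, and
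it is open and closed in the preimage of that ball.}
It is \emph{uniformly embedded} if this neighborhood contains all $p'\in M$
with $\iota(p')$ within a fixed distance of $\iota(p)$.
\end{definition}

\begin{definition}[$r$-NHIM with empty unstable bundle]\label{def:NHIM}
Let $v$ be a vector field tangent to $M$, with flow $\Phi^t$. We call $M$
\emph{$r$-normally hyperbolic with empty unstable bundle} if there is a
continuous invariant splitting $\T_MQ=\T M\oplus E^-$ with bounded projection
$\pi_-$ onto $E^-$, and if there are constants $C_0\ge1$ and
$\rho_-<-r\rho_M\le0$ such that
\begin{equation}\label{eq:rates}
  \norm{\D\Phi^{\pm t}|_{\T M}}\le C_0\,e^{\rho_Mt},\qquad
  \norm{\D\Phi^t\,\pi_-}\le C_0\,e^{\rho_-t}\qquad(t\ge0).
\end{equation}
\end{definition}

As in \cite{Eld12}, the $\eta$-neighborhood of an immersed submanifold is the
tube
\[
  U_\eta=\{\nu\in N:\abs{\nu}\le\eta\}.
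\]
For small $\eta$ the exponential map is a local diffeomorphism from this tube
to $Q$, and vector fields are pulled back along it. If $M$ is uniformly
embedded, $U_\eta$ is the ordinary $\eta$-neighborhood of $M$ in $Q$. See
Lemma~\ref{lem:tube}.

\begin{theorem}[Persistence in bounded geometry]\label{thm:main}
Let $k\ge2$, $\alpha\in[0,1]$ and $r=k+\alpha$. Suppose that $(Q,g)$ has
bounded geometry, that $v\in\BUC^{k,\alpha}$, and that $M$ is a connected,
complete $\BUC^{k,\alpha}$ submanifold which is $r$-normally hyperbolic for
$v$ with empty unstable bundle. For every sufficiently small $\eta>0$ there is
a $\delta>0$ such that the following holds whenever
$\tilde v\in\BUC^{k,\alpha}$ and $\norm{\tilde v-v}_1<\delta$.
\begin{enumerate}
\item The flow of $\tilde v$ has an invariant submanifold
  $\tilde M\subset U_{\eta/2}$, and $\pi\colon\tilde M\to M$ is a
  diffeomorphism.
\item Every subset of $U_\eta$ that is invariant under this flow lies in
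  $\tilde M$. In particular, $\tilde M$ is the only invariant graph of a
  section of $U_\eta$, and the only complete invariant submanifold in $U_\eta$
  that is diffeomorphic to $M$.
\item $\tilde M$ is a complete $\BUC^{k,\alpha}$ submanifold of $Q$. It is
  uniformly embedded if $M$ is.
\item In adapted normal coordinates at $p\in M$, the manifold $\tilde M$ is
  the graph of $\gamma_p+\tilde h_p$ over a ball whose radius does not depend
  on $p$ or $\tilde v$. For each $1\le j\le k$,
  \[
    \sup_{p\in M}\,\norm{\tilde h_p}_{C^j}\to0
    \quad\text{as}\quad\norm{\tilde v-v}_j\to0 .
  \]
\end{enumerate}
\end{theorem}

\begin{remark}
We compare this statement with the original one.
\begin{enumerate}
\item Uniqueness in \cite{Eld12} is uniqueness among graphs over the whole
  base, see Theorem~3.2 there. Some condition of this kind is necessary: for
  $\dot x=0$, $\dot y=-y$, every open interval of the $x$-axis is invariant and
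  diffeomorphic to that axis.
\item The closeness asserted in \cite{Eld12} is the case $j=k-1$ of part~(iv).
  Neither $\delta$ nor the convergence in part~(iv) depends on bounds for the
  higher derivatives of $\tilde v$.
\item The proof uses neither the continuity of $E^-$ nor the forward bound on
  $\D\Phi^t|_{\T M}$.
\end{enumerate}
\end{remark}

\subsection{Notation}

We write $B(s)$ and $B^m(s)$ for the open balls of radius $s$ about the origin
in $\R^m\times\R^n$ and $\R^m$, and $B(z;s)$ for a ball with center $z$.
Objects that belong to $\tilde v$ carry a tilde. The \emph{inverse function
theorem} is used in the following form. If $\norm{\D\phi-I}\le\frac12$ on
$B(0;s)$, then $\phi$ is a diffeomorphism onto an open set containing
$B(\phi(0);s/2)$, and $\phi^{-1}$ is $2$-Lipschitz. If a family of such maps is
uniformly $C^{k,\alpha}$, then so is the family of inverses.

\section{Charts in bounded geometry}\label{sec:BG}

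This section supplies the uniformity that compactness would otherwise provide.

\subsection{Normal coordinates}

We quote one classical fact.

\begin{theorem}[Bounds on the metric \cite{Eic91,Sch01}]\label{thm:metric}
If $(Q,g)$ has bounded geometry, then on normal charts of some fixed radius
the coefficients $g_{ij}$, $g^{ij}$ and each of their derivatives are bounded
independently of the chart.
\end{theorem}

The geodesic equation therefore has uniformly bounded coefficients in these
charts. So $(z,\nu)\mapsto\exp_z\nu$, for $z$ and $\nu$ in a small ball, is
uniformly $C^l$ for every $l$. The same is true of the transition maps between
nearby normal charts, which have the form $\zeta\mapsto\exp_z(O\zeta)$ with
$O$ an orthonormal frame at $z$.

\subsection{The tubular neighborhood}

\begin{lemma}[Flattening charts]\label{lem:tube}
For some $\eta_0>0$, the map $\exp$ is a local $C^{k-1}$ diffeomorphism from
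$U=\{\nu\in N:\abs\nu<\eta_0\}$ to $Q$. It is injective if $M$ is uniformly
embedded.

Pull back the smooth structure and the metric of $Q$ to $U$, let $d$ be the
resulting distance, and identify $M$ with the zero section. Then there are
$R_0>0$ and charts $\psi_p\colon B(R_0)\to U$, $p\in M$, such that
$\exp\psi_p(x,y)$ has adapted normal coordinates $(x,y+\gamma_p(x))$ at $p$,
and
\begin{enumerate}
\item $\psi_p^{-1}(M)=\{y=0\}$, the point $\psi_p(0,y)$ is the vector
  $y\in N_p$, and $\D\psi_p(0)$ is an isometry;
\item $\psi_p$ and $\psi_p^{-1}$ are $2$-Lipschitz, the image of $\psi_p$
  contains $B(p;R_0/2)$, and $\abs y\le2\,d(\psi_p(x,y),M)$;
\item $U_\eta=\{z\in U:d(z,M)\le\eta\}$ for all small $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in adapted normal coordinates at $p$, where $\gamma_p(0)=0$ and
$\D\gamma_p(0)=0$. The normal vectors at $c(x)=(x,\gamma_p(x))$ are
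\[
  \nu_p(x,y)=g(c(x))^{-1}\big(-\D\gamma_p(x)^{\mathsf T}y,\;y\big),
  \qquad y\in\R^n,
\]
so $\nu_p$ is a local parametrization of $N$. The maps $e_p=\exp\circ\,\nu_p$
are uniformly $C^{k-1}$ near the origin, and
\begin{equation}\label{eq:ep}
  e_p(x,0)=c(x),\qquad e_p(0,y)=(0,y).
\end{equation}
Hence $\D e_p(0)=I$. Since $k\ge2$, we have $\norm{\D e_p-I}\le\frac12$ on a
ball $B(s)$ that does not depend on $p$, and $e_p$ is a diffeomorphism there.
Every normal vector has the form $\nu_p(0,y)$, so $\exp$ is a local
diffeomorphism on $U$ when $\eta_0\le s$. Two vectors of $U$ with the same
image have base points within $2\eta_0$ of each other in $Q$. If $M$ is
uniformly embedded and $\eta_0$ is small, they lie in one set $\nu_p(B(s))$
and therefore coincide.

By the inverse function theorem, $\chi_p=\nu_p\circ e_p^{-1}$ maps a ball of
fixed radius into $U$. It is a normal chart of $U$ at $p$. Put
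$\psi_p(x,y)=\chi_p(x,y+\gamma_p(x))$. Then (i) follows from~\eqref{eq:ep}.

The metrics $\psi_p^*g$ are equicontinuous and Euclidean at the origin. So on
some ball $B(10R_0)$, each $\psi_p$ changes lengths of curves by a factor of
at most $2$. A curve that starts in $\psi_p(B(R_0))$ and leaves
$\psi_p(B(10R_0))$ is longer than $4R_0$, hence longer than the image of any
segment in $B(R_0)$. This gives (ii).

If $d(z,M)$ is small, then by (i) and (ii) there is a point $p\in M$ nearest
to $z$. The shortest path from $p$ to $z$ is radial in the chart $\chi_p$ and
perpendicular to $M$. Thus $z=\psi_p(0,y)$ with $\abs y=d(z,M)$. Together with
$d(\nu,\pi(\nu))\le\abs\nu$ this gives (iii).
\end{proof}

From now on everything takes place in $U$. The next lemma is Gronwall's
inequality applied in a bounded number of charts; see Appendix~\ref{app:flow}.

\begin{lemma}[Flows over a finite time]\label{lem:flow}
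For each $T>0$ there are $R_1\in(0,R_0]$ and $K\ge1$ such that the following
holds for all $p\in M$ and all $\tilde v\in\BUC^{k,\alpha}$ with
$\norm{\tilde v-v}_1\le R_1$.
\begin{enumerate}
\item For $z,z'\in B(p;2R_1)$ and $\abs t\le T$, both flows are defined in $U$,
  and
  \begin{equation}\label{eq:gronwall}
    d\big(\tilde\Phi^t(z),\Phi^t(z')\big)
    \le K\big(d(z,z')+\norm{\tilde v-v}_0\big).
  \end{equation}
\item For $q\in M$ with $d(q,\Phi^T(p))\le2R_1$, the maps
  \[
    F_{qp}=\psi_q^{-1}\circ\Phi^T\circ\psi_p,\qquad
    \tilde F_{qp}=\psi_q^{-1}\circ\tilde\Phi^T\circ\psi_p
  \]
  are defined on $B(R_1)$. For fixed $\tilde v$ they are uniformly
  $C^{k,\alpha}$.
\item For $1\le j\le k$, we have
  $\sup_{p,q}\norm{\tilde F_{qp}-F_{qp}}_{C^j}\to0$ as
  $\norm{\tilde v-v}_j\to0$.
\end{enumerate}
\end{lemma}

\section{Persistence of the invariant manifold}\label{sec:persist}

We fix a long time $T$ and follow the images of $M$ under $\tilde\Phi^T$.
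Section~\ref{sec:jets} proves the inequality for jets, and
Section~\ref{sec:prep} fixes the constants. In Section~\ref{sec:exist} we show
that the images are nearly horizontal graphs in every chart $\psi_p$ and that
they attract the whole tube. This gives existence and uniqueness. In
Section~\ref{sec:smooth} we apply the inequality twice more, to bound their
jets and the oscillation of their jets.

\subsection{The graph transform on jets}\label{sec:jets}

Let $1\le j\le k$ and $\tau>0$. For a $C^j$ map $\phi$ between Euclidean
spaces we write
\[
  J_\tau\phi=\big(\D\phi,\ \tau\,\D^2\phi,\ \dots,\ \tau^{j-1}\,\D^j\phi\big).
\]
The norm $\abs{J_\tau\phi}$ of this jet is the largest operator norm of its
entries. A linear map $L$ is identified with its jet $(L,0,\dots,0)$.

Let $G$ be a local $C^j$ map of $\R^m\times\R^n$ into itself, let $h$ be a
local $C^j$ map from $\R^m$ to $\R^n$, and put $(u,w)=G\circ(\id,h)$. If
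$\D u(x)$ is invertible, then near $x$ the map $G$ carries the graph of $h$ to
the graph of $h^+=w\circ u^{-1}$. We claim that
\begin{equation}\label{eq:Gamma}
  J_\tau h^+(u(x))=\Gamma\big(J_\tau G(x,h(x)),\,J_\tau h(x)\big)
\end{equation}
for a universal map $\Gamma$ which is smooth where $\det\D u(x)\ne0$ and
\emph{does not depend on $\tau$}. For $\tau=1$ this is the chain rule, which
expresses the derivatives of $h^+$ as polynomials in $\D u(x)^{-1}$ and the
derivatives of $G$ and $h$. For general $\tau$, replace $h$ by
$\xi\mapsto\tau^{-1}(h(x+\tau\xi)-h(x))$, and magnify $G$ about $(x,h(x))$ and
$h^+$ about $u(x)$ in the same way. This preserves the relation between the
three maps, and the jets $J_1$ of the new maps are the jets $J_\tau$ of the
old ones.

Given $\lambda,\Lambda>0$ and $\mu\ge1$, let $\K$ be the compact set of linear
maps
\[
  L=\begin{pmatrix}A&P\\0&V\end{pmatrix}
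  \qquad\text{with}\qquad
  \norm{A^{-1}}\le\mu,\quad\norm V\le\lambda,\quad\norm L\le\Lambda,
\]
and put $\theta=2\lambda\mu^k$.

\begin{lemma}[Contraction of jets]\label{lem:jets}
There are $\kappa>0$ and $C_1\ge1$ such that, for $1\le j\le k$,
\begin{equation}\label{eq:main}
  \abs{\Gamma(a,b)-\Gamma(a',b')}\le\theta\,\abs{b-b'}+C_1\,\abs{a-a'}
\end{equation}
whenever $\abs b,\abs{b'}\le\kappa$ and $\abs{a-L},\abs{a'-L}\le\kappa$ for
some $L\in\K$.
\end{lemma}

\begin{proof}
Let $b$ be the jet at $0$ of a polynomial $h$ with $h(0)=0$. The map $L$
carries the graph of $th$ to the graph of $t\,Vh\circ(A+tPh)^{-1}$.
Differentiation at $t=0$ shows that $\partial_b\Gamma(L,0)\,b$ is the jet of
$Vh\circ A^{-1}$. Therefore
\[
  \norm{\partial_b\Gamma(L,0)}\le\lambda\mu^j<\theta .
\]
The set $\K\times\{0\}$ is compact and $\Gamma$ is smooth near it. So
$\norm{\partial_b\Gamma}\le\theta$ and $\norm{\partial_a\Gamma}\le C_1$ on its
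closed $\kappa$-neighborhood, for some $\kappa$ and $C_1$. Now apply the mean
value inequality on the convex set $\{\abs{a-L}\le\kappa,\ \abs b\le\kappa\}$.
\end{proof}

\subsection{Preparation of the system}\label{sec:prep}

Since $\rho_-+r\rho_M<0$, we can fix $T$ so large that
\begin{equation}\label{eq:T}
  \mu=2C_0e^{\rho_MT}\quad\text{and}\quad\lambda=2C_0e^{\rho_-T}
  \qquad\text{satisfy}\qquad\lambda\mu^r\le\tfrac1{16}.
\end{equation}
Put $f=\Phi^T$ and $\tilde f=\tilde\Phi^T$. Take $R_1$ and $K$ from
Lemma~\ref{lem:flow}, and let $\Lambda$ be a bound for all $\D F_{qp}$. These
numbers determine $\K$, and $\theta\le\frac18$.

Each $L=\D F_{qp}(0)$ belongs to $\K$. Indeed, $F_{qp}$ preserves $\{y=0\}$, so
$L$ is block triangular. The block $A$ represents $\D f|_{\T_pM}$. The image of
a tangent vector of $M$ has no $y$-component, so $Vy$ is the $y$-component of
$\D f\,\pi_-y$. As $\D\psi_p(0)$ is an isometry and $\D\psi_q$ distorts lengths
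by at most a factor $2$, the bounds on $A^{-1}$ and $V$ follow
from~\eqref{eq:rates}.

We choose the remaining constants in the following order.
\begin{itemize}
\item Take $\kappa$ and $C_1$ from Lemma~\ref{lem:jets}, and decrease $\kappa$
  so that $(\Lambda+2)\kappa\le\lambda$. Put $\epsilon=\kappa/(4C_1)$.
\item Take $R\le R_1/2$ so that $\norm{\D F_{qp}-\D F_{qp}(0)}\le\epsilon/2$ on
  $B(2R)$ for all $p,q$.
\item Let $\eta\le R/(20K\mu)$ be any positive number small enough for
  Lemma~\ref{lem:tube}(iii).
\item Take $\delta\le\eta/(4K^2)$ so that $\norm{\tilde v-v}_1<\delta$ implies
  $\norm{\D\tilde F_{qp}-\D F_{qp}}\le\epsilon/2$.
\end{itemize}
Now fix $\tilde v$ as in the theorem and put
$\sigma=2K\norm{\tilde v-v}_0\le\eta/2$. For all $p,q$ as in
Lemma~\ref{lem:flow}(ii) we have
\begin{equation}\label{eq:near}
  \norm{\D F_{qp}-L}\le\epsilon,\quad\norm{\D\tilde F_{qp}-L}\le\epsilon
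  \quad\text{on }B(2R),\qquad\text{where }L=\D F_{qp}(0)\in\K .
\end{equation}

\subsection{Existence and uniqueness}\label{sec:exist}

\begin{definition}[Sheet]
A set $S\subset U_\eta$ is a \emph{sheet} if, for every $p\in M$, the set
$\psi_p^{-1}(S)\cap\{\abs x<R\}$ is the graph of a $C^k$ function
$h_p\colon B^m(R)\to\R^n$ with $\norm{\D h_p}\le\kappa$.
\end{definition}

By Lemma~\ref{lem:tube} we then have $\abs{h_p(0)}\le\eta$ and
$\abs{h_p}\le2\eta$, so the graph lies in $B(2R)$. The manifold $M$ is a sheet,
with $h_p=0$.

\begin{lemma}[Attraction]\label{lem:attract}
Let $z\in U_\eta$.
\begin{enumerate}
\item If $S$ and $S^+=\tilde f(S)$ are sheets, then
  $d(\tilde f(z),S^+)\le\frac12\,d(z,S)$.
\item We have $d(\tilde f(z),M)\le\frac12\big(d(z,M)+\sigma\big)$. Hence
  $\tilde f$ maps $U_\eta$ and $U_\sigma$ into themselves.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=\pi(z)$ and $q=f(p)$. Since $S$ meets the fiber over $p$, only points
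$z'\in S$ with $d(z,z')\le2\eta$ matter for $d(z,S)$. Then $z$ and $z'$ are
within $3\eta$ of $p$, and by~\eqref{eq:gronwall} their images are within
$4K\eta$ of $q$. So all four points have coordinates in $B(R)$. Write
\[
  \tilde f(z)=\psi_q(x,y),\qquad
  \tilde f(z')=\psi_q(x',h^+_q(x')),\qquad
  s=\abs{\psi_p^{-1}(z)-\psi_p^{-1}(z')}.
\]
By~\eqref{eq:near} and the triangular form of $L$,
\[
  \abs{y-h_q^+(x)}\le\abs{y-h_q^+(x')}+\kappa\abs{x-x'}
  \le(\lambda+\epsilon)s+\kappa(\Lambda+\epsilon)s\le2\lambda s .
\]
Each of the two charts costs a factor $2$, so
$d(\tilde f(z),S^+)\le8\lambda\,d(z,z')$. This proves (i). The special case
$\tilde v=v$, $S=M$ reads $d(f(z),M)\le\frac12d(z,M)$, and~\eqref{eq:gronwall}
gives $d(\tilde f(z),f(z))\le\sigma/2$. This proves (ii).
\end{proof}

The map $f$ may contract along $M$, so the image of one local graph need not
cover another. We therefore let the source chart depend on the point at which
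we look.

\begin{lemma}[The image of a sheet]\label{lem:image}
If $S$ is a sheet, then so is $S^+=\tilde f(S)$. More precisely, for $q\in M$
and $\bar x\in B^m(R)$ put
\[
  p=f^{-1}(\psi_q(\bar x,0)),\qquad(u,w)=\tilde F_{qp}\circ(\id,h_p).
\]
Then $u$ is a diffeomorphism from $B^m(R)$ onto an open set containing
$B(\bar x;R/4\mu)$, its inverse is $2\mu$-Lipschitz, and
$h_q^+=w\circ u^{-1}$ wherever both sides are defined.
\end{lemma}

\begin{proof}
By~\eqref{eq:near},
\[
  \norm{\D u-A}\le2\epsilon+\Lambda\kappa\le\lambda\le1/(2\mu).
\]
The inverse function theorem, applied to $A^{-1}u$, shows that $u$ is a $C^k$
diffeomorphism with $2\mu$-Lipschitz inverse and that its image contains
$B(u(0);R/2\mu)$. Since $F_{qp}(0)=(\bar x,0)$, estimate~\eqref{eq:gronwall}
gives $\abs{u(0)-\bar x}\le4K\eta\le R/4\mu$. So the image contains
$B(\bar x;R/4\mu)$.

The set $\psi_q^{-1}(S^+)$ contains the graph of $w\circ u^{-1}$. We check that
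it has no other point over $\bar x$. Let $z\in S$ and
$\tilde f(z)=\psi_q(\bar x,y)$. Lemma~\ref{lem:attract}(ii) gives
$S^+\subset U_\eta$, so $\abs y\le2\eta$ and $d(\tilde f(z),f(p))\le4\eta$.
Then~\eqref{eq:gronwall} with $t=-T$ gives $d(z,p)\le5K\eta<R/2$. Hence
$z=\psi_p(x,h_p(x))$ for some $x\in B^m(R)$, and necessarily
$x=u^{-1}(\bar x)$.

As $\bar x$ was arbitrary, $\psi_q^{-1}(S^+)$ is over $B^m(R)$ the graph of a
$C^k$ function $h_q^+$, given by the stated formula. Finally,
apply~\eqref{eq:Gamma} and~\eqref{eq:main} with $j=1$ and $(a',b')=(L,0)$.
Since $\Gamma(L,0)=0$, we get
$\norm{\D h_q^+(\bar x)}\le\theta\kappa+C_1\epsilon\le\kappa$.
\end{proof}

Thus every $M_i=\tilde f^i(M)$, $i\ge0$, is a sheet contained in $U_\sigma$. We
denote its graph functions by $h_p^i$; they satisfy $\abs{h_p^i}\le2\sigma$.
Define
\[
  \tilde M=\bigcap_{i\ge0}W_i,\qquad W_i=\tilde f^i(U_\eta).
\]

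\begin{proposition}[The maximal invariant set]\label{prop:exist}
The set $\tilde M$ lies in $U_\sigma$, is invariant under the flow of
$\tilde v$, and contains every invariant subset of $U_\eta$. For each $p$, the
functions $h^i_p$ converge uniformly to a function $\tilde h_p$ whose graph is
$\psi_p^{-1}(\tilde M)\cap\{\abs x<R\}$.
\end{proposition}

\begin{proof}
An invariant subset of $U_\eta$ lies in every $W_i$. The $W_i$ decrease and
$\tilde f$ is injective, so $\tilde f(\tilde M)=\tilde M$. Iterating the two
parts of Lemma~\ref{lem:attract} gives
\begin{equation}\label{eq:limit}
  d(z,M_i)\le2^{-i}\eta\quad\text{and}\quad d(z,M)\le\sigma
  \qquad\text{for }z\in\tilde M .
\end{equation}
The set $\bigcup_{0\le t\le T}\tilde\Phi^t(\tilde M)$ is invariant under the
flow. By~\eqref{eq:gronwall} it stays within $K(\sigma+\delta)\le\eta$ of $M$.
It is therefore contained in $\tilde M$, which proves invariance.

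By the Arzel\`a--Ascoli theorem, every subsequence of $(h_p^i)_i$ has a
uniformly convergent subsequence. Let $\tilde h_p$ be such a limit. The sets
$W_i$ are closed, because
$W_{i+1}=\{z\in U_\eta:\tilde\Phi^{-T}(z)\in W_i\}$, and $W_i$ contains $M_l$
for all $l\ge i$. So the graph of $\tilde h_p$ lies in $\psi_p^{-1}(\tilde M)$.
Conversely, by~\eqref{eq:limit} each point of $\psi_p^{-1}(\tilde M)$ with
$\abs x<R$ is a limit of points $(x_i,h_p^i(x_i))$, and so lies on that graph.
This identifies $\tilde h_p$, and hence the whole sequence converges.
\end{proof}

\subsection{Smoothness}\label{sec:smooth}

Only now do the higher derivatives of $\tilde v$ enter. Fix $1\le j\le k$ and
choose $\tau\in(0,1]$ so small that
\begin{equation}\label{eq:tau}
  \tau\,\norm{\D^lF_{qp}}\le\epsilon,\qquad
  \tau\,\norm{\D^l\tilde F_{qp}}\le\epsilon
  \qquad\text{for }2\le l\le j\text{ and all }p,q .
\end{equation}
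This choice depends on $\tilde v$, but it affects none of the earlier
constants, because $\Gamma$ does not depend on $\tau$. By~\eqref{eq:near}, the
jets $J_\tau F_{qp}$ and $J_\tau\tilde F_{qp}$ stay within $\epsilon$ of $L$ on
$B(2R)$. In particular,
\[
  \Delta=\sup\big\{\abs{J_\tau\tilde F_{qp}(x,y)-J_\tau F_{qp}(x,0)}\;:\;
  p,q,\ \abs x<R,\ \abs y\le2\sigma\big\}\le2\epsilon .
\]

\begin{proposition}[Uniform estimates for the jets]\label{prop:jets}
For all $i\ge0$ and $p\in M$,
\begin{equation}\label{eq:bound}
  \abs{J_\tau h_p^i}\le2C_1\Delta\le\kappa .
\end{equation}
The jets $J_\tau h^i_p$ have a common modulus of continuity, which is of the
form $Cs^\alpha$ if $\alpha>0$.
\end{proposition}

\begin{proof}
Given $q$ and $\bar x$, take $p$ and $u$ from Lemma~\ref{lem:image} for the
sheet $M_i$. Whenever $x$ and $u(x)$ lie in $B^m(R)$,
formula~\eqref{eq:Gamma} reads
\begin{equation}\label{eq:step}
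  J_\tau h_q^{i+1}(u(x))
  =\Gamma\big(J_\tau\tilde F_{qp}(x,h_p^i(x)),\,J_\tau h_p^i(x)\big).
\end{equation}

We first compare with the unperturbed manifold. Since $F_{qp}$ preserves
$\{y=0\}$, we have $\Gamma(J_\tau F_{qp}(x,0),0)=0$. If~\eqref{eq:bound} holds
for $i$, then~\eqref{eq:main} at $x=u^{-1}(\bar x)$ gives
\[
  \abs{J_\tau h_q^{i+1}(\bar x)}\le\theta\cdot2C_1\Delta+C_1\Delta
  \le2C_1\Delta .
\]
As $h_p^0=0$, this proves~\eqref{eq:bound}.

Next we compare two points of the same sheet. Let
\[
  \omega_i(s)=\sup\big\{\abs{J_\tau h_p^i(x)-J_\tau h_p^i(x')}\;:\;
  p\in M,\ \abs{x-x'}\le s\big\},
\]
and let $\Omega$ be a nondecreasing common modulus of continuity of the jets
$J_\tau\tilde F_{qp}$. If $\abs{\bar x'-\bar x}\le s<R/4\mu$, then
$\bar x=u(x)$ and $\bar x'=u(x')$ with $\abs{x-x'}\le2\mu s$. The points of the
graph of $h_p^i$ over $x$ and $x'$ are at most $4\mu s$ apart.
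So~\eqref{eq:step} and~\eqref{eq:main} give
\[
  \omega_{i+1}(s)\le\theta\,\omega_i(2\mu s)+\beta(s),
  \qquad\text{where }\beta(s)=C_1\,\Omega(4\mu s).
\]
For $s\ge R/4\mu$ the same inequality holds with $\beta(s)=2\kappa$,
by~\eqref{eq:bound}. Since $\omega_0=0$, it follows that
\begin{equation}\label{eq:series}
  \omega_i(s)\le\sum_{l\ge0}\theta^l\,\beta\big((2\mu)^ls\big)
  \qquad\text{for all }i .
\end{equation}
The function $\beta$ is bounded and tends to zero with $s$. By dominated
convergence, the sum tends to zero with $s$ as well. If $\alpha>0$, then
$\beta(s)\le Cs^\alpha$ for all $s$. The spectral gap, in the
form~\eqref{eq:T}, gives $\theta(2\mu)^\alpha\le4\lambda\mu^r\le\frac14$, so
the sum is at most $2Cs^\alpha$.
\end{proof}

\subsubsection*{Completing the proof of Theorem~\ref{thm:main}}

Take $j=k$ in Proposition~\ref{prop:jets}. The functions $h_p^i$ are then
uniformly $C^{k,\alpha}$. By the Arzel\`a--Ascoli theorem they converge to
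$\tilde h_p$ in $C^k$, and the $\tilde h_p$ are uniformly $C^{k,\alpha}$. Each
$z\in\tilde M$ lies over $x=0$ in the chart $\psi_{\pi(z)}$, so $\tilde M$ is a
$C^k$ submanifold of $U$.

\emph{Part (i).} By Proposition~\ref{prop:exist}, $\tilde M$ is invariant and
lies in $U_{\eta/2}$. The fiber of $U_\eta$ over $p$ lies in $\{x=0\}$ in the
chart $\psi_p$. So $\tilde M$ meets each fiber exactly once and transversally,
and $\pi|_{\tilde M}$ is a diffeomorphism.

\emph{Part (ii).} The first claim is in Proposition~\ref{prop:exist}. The graph
of a section that is contained in $\tilde M$ equals $\tilde M$, by part~(i). A
complete $m$-dimensional submanifold contained in $\tilde M$ is open and closed
in it, and $\tilde M$ is connected.

\emph{Part (iii).} It remains to center the charts on $\tilde M$. Let
$z\in\tilde M$ and $p=\pi(z)$. Write the parametrization
$x\mapsto\psi_p(x,\tilde h_p(x))$ as $(u,w)$ in normal coordinates at $z$
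adapted to $\tilde M$. These maps are uniformly $C^{k,\alpha}$, being
compositions of $(\id,\gamma_p+\tilde h_p)$ with transition maps. They vanish
at $0$, and $\D w(0)=0$, so $\abs{\D u(0)\xi}\ge\abs\xi/2$ by
Lemma~\ref{lem:tube}(ii). By the inverse function theorem, the functions
$w\circ u^{-1}$ are defined on a ball independent of $z$ and are uniformly
$C^{k,\alpha}$. This is Definition~\ref{def:submfld}. All points of $\tilde M$
within $R/4$ of $z$ lie on the graph of $\tilde h_p$, so $\tilde M$ is
uniformly embedded when $\exp$ is injective on $U$.

\emph{Part (iv).} In adapted normal coordinates at $p$, the graph of
$\tilde h_p$ becomes the graph of $\gamma_p+\tilde h_p$ over $B^m(R)$. Let
$\norm{\tilde v-v}_j\to0$. By Lemma~\ref{lem:flow}(iii), we may eventually use
one fixed $\tau$ in~\eqref{eq:tau}. The same lemma, the uniform continuity of
the jets $J_\tau F_{qp}$, and $\sigma\to0$ together give $\Delta\to0$. Passing
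to the limit $i\to\infty$ in~\eqref{eq:bound}, we obtain
\[
  \abs{\tilde h_p}\le2\sigma,\qquad
  \norm{\D^l\tilde h_p}\le2C_1\,\tau^{1-l}\,\Delta\quad(1\le l\le j).
\]
These bounds do not depend on $p$ and tend to zero. \qed

\begin{remark}
One may prefer to measure $\tilde M$ as a section of the $C^{k-1}$ bundle $N$.
In the parametrization $\nu_p$ it is the image of
$x\mapsto e_p^{-1}(x,\gamma_p(x)+\tilde h_p(x))$. The maps $e_p^{-1}$ are
uniformly $C^{k-1}$. So by part~(iv) this map tends to $x\mapsto(x,0)$, and
the section tends to zero, in $C^{k-1}$ as $\norm{\tilde v-v}_{k-1}\to0$.
\end{remark}

\appendix
\section{Estimates for flows}\label{app:flow}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Let $s$ be a common small radius of the normal charts $\chi_p$ of $U$. Choose
an integer $\ell$ so large that a curve of speed at most $\norm v_0+1$ starting
in $B(s/4)$ stays in $B(s/2)$ for a time $T/\ell$. We follow the orbit of $p$
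in steps of this length, using the charts centered at $\Phi^{iT/\ell}(p)$,
$\abs i\le\ell$. Within one step, Gronwall's inequality gives
\[
  \abs{\tilde\Phi^t(\zeta)-\Phi^t(\zeta')}
  \le e^{\norm v_1\abs t}
  \big(\abs{\zeta-\zeta'}+\abs t\,\norm{\tilde v-v}_0\big).
\]
The charts and transition maps are uniformly Lipschitz in both directions. So
$\ell$ steps give~\eqref{eq:gronwall} with a constant $K$ independent of $p$
and $\tilde v$, as long as both orbits begin each step in $B(s/4)$. Comparison
with the orbit of $p$ shows, step by step, that they do if $R_1$ is small. For
small $R_1$ it also shows that $F_{qp}$ and $\tilde F_{qp}$ are defined on
$B(R_1)$.

Within one step, the derivatives $Z_l=\D^l\tilde\Phi^t(\zeta)$ solve
\[
  \dot Z_l=\D\tilde v\cdot Z_l+P_l .
\]
Here $P_1=0$, and $P_l$ is a universal polynomial in $Z_1,\dots,Z_{l-1}$ and in
$\D^2\tilde v,\dots,\D^l\tilde v$ evaluated along the orbit. The initial values
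depend on neither $\zeta$ nor $\tilde v$. Gronwall's inequality, applied for
$l=1,\dots,j$ in turn, bounds $Z_l$ in terms of $\norm{\tilde v}_j$. Now take
two vector fields $v',v''$ with orbits $\zeta'(t),\zeta''(t)$ and subtract the
corresponding equations. The same argument gives
\[
  \max_{1\le l\le j}\norm{Z_l'-Z_l''}
  \le C\max_{1\le l\le j}\,\sup_t\,
  \norm{\D^lv'(\zeta'(t))-\D^lv''(\zeta''(t))},
\]
where $C$ depends only on $T$, $j$ and bounds for $\norm{v'}_j$ and
$\norm{v''}_j$.

With $v'=v''=\tilde v$ and $j=k$, this shows that the one-step maps are
uniformly $C^{k,\alpha}$. With $v'=\tilde v$, $v''=v$ and equal initial points,
the right-hand side tends to zero with $\norm{\tilde v-v}_j$, because the
derivatives of $v$ are uniformly continuous. So the one-step maps of
$\tilde v$ converge to those of $v$ in $C^j$, uniformly over the charts.

Finally, $\tilde F_{qp}$ is a composition of $\ell$ one-step maps, a bounded
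number of transition maps, and the two shears
$(x,y)\mapsto(x,y+\gamma_p(x))$ and $(x,y)\mapsto(x,y-\gamma_q(x))$. The
transition maps and shears are uniformly $C^{k,\alpha}$ and do not depend on
$\tilde v$. The chain rule now gives (ii) and (iii).
\end{proof}

\end{document}
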